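# Sharp uniqueness for TV-regularized inverse problems with source in divergence form

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider least-squares recovery of a vector measure, carried by a compact set $S$, from the potential of its divergence, with a total variation penalty. Baratchart, Hardin and Villalobos Guillén proved uniqueness of the minimizer when the adjoint of the forward operator produces Lipschitz gradients, and deduced it for slender $S$ and Dini-smooth conductivities. We show that the exact threshold is Osgood's condition, and we find the corresponding threshold for the conductivity. We then go beyond slender sets. For every compact $S$, the minimizer is unique and finitely supported for almost all data. For the unweighted Newtonian problem, it is unique for all data on a large class of solids and closed surfaces, including all $C^1$ convex bodies.

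**Keywords:** inverse problems, divergence-free measures, total variation regularization, Osgood condition, oblique derivative problem.

## 1 Introduction

In an inverse source problem in divergence form, one observes from a distance the potential generated by the divergence of a vector field, and one looks for the field. Examples are the recovery of the magnetization of a rock and of cerebral currents. When the unknown is an $\mathbb R^N$-valued measure $\mu$ on a compact set $S$, and $A$ is the forward operator with values in a Hilbert space $\mathcal H$, a standard estimate of $\mu$ from data $f$ is a minimizer of

$$\mathcal F(\mu)=\|f-A\mu\|_{\mathcal H}^2+\lambda\int\sigma\,d|\mu|. \tag{1}$$

Here $\lambda>0$ and $\sigma$ is a positive weight. Since $A$ usually has a large null space, convexity alone does not give uniqueness.

The uniqueness question was raised in [5] and answered in [4] for planar samples. The most general result we know is that of Baratchart, Hardin and Villalobos Guillén [3, Theorem 3.1]. It assumes that the null space of $A$ consists of the divergence-free measures, that $\sigma$ is Lipschitz, and that every field in the range of $A^*$ is Lipschitz and is a gradient on each rectifiably connected component of $S$. In [3, Section 6] it is applied to conductivities with Dini-continuous derivatives near $S$, for *slender* $S$, meaning that $S$ has measure zero and connected complement. Solids and closed surfaces are not slender, and were left for future work in [5].

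We first determine how much regularity is needed. The gradient hypothesis can be dropped, the weight need only be lower semicontinuous, and "Lipschitz" can be replaced by "Osgood". For every non-Osgood modulus the conclusion is false (Theorem 3.1). For elliptic equations this leads to an exact condition on the modulus of continuity of the conductivity (Theorem 3.3). In particular, Lipschitz conductivities give uniqueness, whereas the modulus $t\log^\delta(1/t)$ does not, for any $\delta>0$.

We then remove slenderness. For an arbitrary compact set and an arbitrary weight, the minimizer is unique and is a finite sum of dipoles for almost every $f$, with respect to suitable Gaussian measures (Theorem 3.2 and Corollary 3.4). In this generality "almost every" cannot become "every": uniqueness can fail on any $S$ with an interior point, even for analytic weights arbitrarily close to $1$. For the Laplacian with $\sigma\equiv1$ we do obtain uniqueness for every $f$, unless the outer boundary of $S$ contains a closed analytic level set that is singular or non-convex (Theorem 3.5). We have not settled that last case for all data.

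The proofs rely on several earlier ideas. Theorem 3.1(a) is a short consequence of a theorem of Ambrosio and Bernard [1]. Like the argument of [3], their theorem rests on Smirnov's decomposition [15]. Theorem 3.2 uses Stein's formula [16] as in computations of the degrees of freedom of the Lasso [18] and of its off-the-grid version [14]. Those works have finitely many data, whereas here the formula is what forces finiteness of the support. No nondegenerate source condition, as in [7], is assumed. That minimizers of the Newtonian problem lie on an analytic set was observed in [5]. The convex case leads to a degenerate oblique derivative problem of the type studied in [8, 11], and our identity for it is akin to the boundary identities in [10, Chapter 3].

Section 2 fixes notation and Section 3 states the results. Section 4 concerns divergence-free measures directed by a given field. The abstract theorems are proved in Section 5 and applied to elliptic equations in Section 6. The appendices contain a gradient estimate and the oblique derivative argument.

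## 2 Preliminaries and notation

Throughout, $S\subset\mathbb R^N$ is compact, $N\ge2$, and $\mathcal H$ is a real separable Hilbert space. We write $\mathcal M(S)$ for the finite signed measures on $S$. The operator $A:\mathcal M(S)^N\to\mathcal H$ is always linear and sequentially weak-star to strong continuous, so that $A^*$ maps $\mathcal H$ into $C(S,\mathbb R^N)$. Divergences are taken in the sense of distributions on $\mathbb R^N$.

A *weight* is a lower semicontinuous function $\sigma:S\to(0,\infty)$, and we put $\sigma_0=\min\sigma$. By weak-star compactness, (1) has minimizers. Comparison with $0$ shows that they satisfy

$$\|\mu\|_{TV}\le \|f\|^2/(\lambda\sigma_0). \tag{2}$$

A *modulus* is a continuous, concave, nondecreasing function $\omega$ on $[0,\infty)$ vanishing only at $0$. It is *Osgood* if $\int_0^1dr/\omega(r)=\infty$. We write $h\in C^\omega$ when $|h(x)-h(y)|\le C\omega(|x-y|)$.

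The following optimality conditions are standard for continuous weights [6], [3, Lemma 5.1].

**Lemma 2.1.** *A measure $\mu$ minimizes (1) if and only if $h=\frac2\lambda A^*(f-A\mu)$ satisfies $|h|\le\sigma$ on $S$, and $\mu=\theta h$ for some finite measure $\theta\ge0$ carried by the closed set $Z=\{|h|=\sigma\}$. All minimizers have the same image under $A$. Consequently:*

*(a) The difference of two minimizers has the form $\theta h$, with $\theta\in\mathcal M(Z)$ and $A(\theta h)=0$.*

*(b) Suppose $h=A^*\psi$ satisfies $|h|\le\sigma$, and $0\ne\theta\in\mathcal M(Z)$ satisfies $A(\theta h)=0$. Then $\theta^+h$ and $\theta^-h$ are distinct minimizers for $f=A(\theta^+h)+\frac\lambda2\psi$.*

*Proof.* Let $\mu$ be a minimizer. Comparing it with $\mu+tv\delta_x$ as $t\downarrow0$ gives $|h|\le\sigma$. Comparing it with its multiples gives $\int h\cdot d\mu=\int\sigma\,d|\mu|$. Hence $\mu=\theta h$ with $\theta=|\mu|/\sigma$ carried by $Z$. Conversely, these conditions imply

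$$\mathcal F(\nu)-\mathcal F(\mu)=\|A(\nu-\mu)\|^2+\lambda\Big(\int\sigma\,d|\nu|-\int h\cdot d\nu\Big)\ge\|A(\nu-\mu)\|^2$$

for every $\nu$. All the assertions follow. ∎

## 3 Inverse source problems in divergence form and main results

We begin with two results about abstract forward operators.

**Conditions O.**

1. The null space of $A$ consists exactly of the divergence-free members of $\mathcal M(S)^N$.
2. Each field in the range of $A^*$ belongs to $C^\omega$ for some Osgood modulus $\omega$.

**Theorem 3.1.** *(a) Under Conditions O, the functional (1) has a unique minimizer for every weight, every $\lambda>0$ and every $f\in\mathcal H$.*

*(b) Let $\omega$ be a non-Osgood modulus. There are a union $S$ of two $C^1$ arcs and an operator $A$ satisfying O(1) with the following properties. The range of $A^*$ consists of gradients of class $C^\omega$. For $\sigma\equiv1$ and any $\lambda>0$, uniqueness fails for some $f$.*

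The next conditions allow a much larger null space.

**Conditions R.**

1. No nonzero finitely supported measure lies in the null space of $A$.
2. Some orthonormal basis $(\psi_k)$ of $\mathcal H$ satisfies $\sum_k\|A^*\psi_k\|_\infty^{2/3}<\infty$.

**Theorem 3.2.** *Assume Conditions R, and fix a weight and $\lambda>0$. Let $c_k>0$ satisfy*

$$\sum c_k<\infty,\qquad \sum c_k^{-1/2}\|A^*\psi_k\|_\infty<\infty;$$

*for instance, $c_k=\|A^*\psi_k\|_\infty^{2/3}+2^{-k}$. Let $\gamma_k$ be independent standard Gaussian variables. Then for every $f_0\in\mathcal H$, the minimizer of (1) with data*

$$f=f_0+\sum_k\sqrt{c_k}\,\gamma_k\psi_k$$

*is almost surely unique and finitely supported. Moreover, the data for which uniqueness fails form a meagre subset of $\mathcal H$.*

We turn to the elliptic setting of [3]. Let $N\ge3$. Let $\Sigma$ be a bounded, measurable, symmetric, uniformly elliptic matrix field on $\mathbb R^N$ that is Hölder continuous near $S$. Put $\mathcal L=-\operatorname{div}(\Sigma\nabla\,\cdot)$ and let $G$ be its Green operator on $\mathbb R^N$. Let $\mathcal Z$ be the space of weak solutions of $\mathcal Lu=0$ in $W^{1,2}_{loc}(\mathbb R^N\setminus S)$.

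By [3, Theorem A.4], each $\mu\in\mathcal M(S)^N$ has a unique potential $\Phi(\mu)\in L^1_{loc}(\mathbb R^N)$ such that

$$\int\Phi(\mu)\,\psi\,dx=\int\nabla G\psi\cdot d\mu,\qquad \psi\in C_c(\mathbb R^N). \tag{3}$$

The same theorem shows that $\Phi(\mu)$ is a weak solution off $\operatorname{supp}\mu$, and that $\mu\mapsto\Phi(\mu)$ is sequentially weak-star continuous into $\mathcal Z$. We set $A\mu=L\Phi(\mu)$, where the measurement operator $L:\mathcal Z\to\mathcal H$ is linear and continuous.

Let $\omega$ be a modulus such that $\omega(t)/\sqrt t$ is nondecreasing on $(0,1]$, and put

$$\omega^*(r)=r\int_r^1\frac{\omega(t)}{t^2}\,dt.$$

This function is concave, since its second derivative is $-\omega'(r)/r$. We make it a modulus by keeping it constant beyond its maximum.

**Theorem 3.3.** *(a) Suppose $\omega^*$ is Osgood. If $S$ has measure zero, $\Sigma\in C^\omega$ near $S$, and $L$ is injective, then Conditions O hold.*

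*(b) Suppose $\omega^*$ is not Osgood. There are a conductivity $\Sigma\in C^\omega(\mathbb R^N)$, a slender set $S$ and a closed spherical shell $Q$ disjoint from $S$ such that $Lu=u|_Q\in L^2(Q)$ is injective, but uniqueness fails for $\sigma\equiv1$ and some $f$.*

Thus (a) applies when $\omega(t)$ behaves near $0$ like $t$ or $t\log\log(1/t)$. Part (b) applies when it behaves like $t\log^\delta(1/t)$ with $\delta>0$, or like $t^\alpha$ with $\frac12\le\alpha<1$.

**Corollary 3.4.** *Conditions R, and hence the conclusions of Theorem 3.2, hold in each of the following cases.*

*(a) $S$ is any compact set, $\Sigma$ is locally Lipschitz on $\mathbb R^N$, and $A\mu=0$ forces $\Phi(\mu)$ to vanish on some nonempty open set.*

*(b) $S$ has measure zero and $L$ is injective.*

Finally we consider Newtonian potentials measured from outside. Let $K$ be the union of $S$ and the bounded components of its complement.

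**Conditions N.**

1. $\Sigma$ is the identity, and $Q\subset\mathbb R^N\setminus K$ is a compact set with connected complement.
2. $A\mu$ is the restriction to $Q$ of $\mathcal D\Phi(\mu)$. Here $\mathcal D$ is a linear differential operator with continuous coefficients, and $\mathcal H$ is the $L^2$ space of a finite measure on $Q$.
3. $A\mu=0$ implies $\Phi(\mu)=0$ outside $K$.

These conditions hold in scanning magnetic microscopy, where $Q$ is a rectangle in a plane lying above $S$ and $\mathcal D$ is the vertical derivative. Indeed, if $\mathcal D\Phi$ vanishes on $Q$, it vanishes on the whole plane by analyticity, and above the plane by the maximum principle. Decay at infinity and analytic continuation then give N(3).

**Theorem 3.5.** *Assume Conditions N.*

*(a) Suppose that each component $D$ of the interior of $K$ has one of the following properties:*

- *(i) no real-analytic function on $\mathbb R^N\setminus Q$ that tends to $0$ at infinity is identically $1$ on $\partial D$;*
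- *(ii) $D$ is convex and $\partial D$ is of class $C^1$.*

*Then, for $\sigma\equiv1$, the minimizer of (1) is unique for every $f$ and every $\lambda>0$.*

*(b) If $S$ has an interior point, then for every $\varepsilon>0$ there is a real-analytic weight with $|\sigma-1|<\varepsilon$ for which uniqueness fails for some $f$.*

The hypothesis in (a) is vacuous for slender sets. Property (ii) covers balls, spheres, spherical shells and ellipsoids. Property (i) holds if an open piece of $\partial D$ is a nowhere analytic hypersurface. It also holds if $\partial D$ contains a segment that extends to a half-line missing $Q$. In the microscopy setting this covers all polyhedra and cylinders.

## 4 Divergence-free measures directed by a continuous field

### 4.1 Osgood fields

We use the following case of [1, Theorem 1]. Let $h$ be a bounded field on $\mathbb R^N$ with an Osgood modulus. Then its flow $X_t$ consists of homeomorphisms. Moreover, every weakly continuous family of signed measures $\theta_t$ of bounded total variation that solves $\partial_t\theta_t+\operatorname{div}(\theta_th)=0$ satisfies $\theta_t=(X_t)_\#\theta_0$.

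**Lemma 4.1.** *Let $h:S\to\mathbb R^N$ have an Osgood modulus, and let $\theta\in\mathcal M(S)$. If $\theta h$ is divergence-free, then so is $|\theta|h$.*

*Proof.* Extend $h$ to a bounded field on $\mathbb R^N$ with the same modulus, up to a constant, by McShane's formula and truncation. The constant family $\theta_t=\theta$ solves the continuity equation, so $(X_t)_\#\theta=\theta$. Since $X_t$ is a homeomorphism, $(X_t)_\#|\theta|=|\theta|$. Differentiating $\int\varphi\circ X_t\,d|\theta|$ at $t=0$ gives $\int h\cdot\nabla\varphi\,d|\theta|=0$ for all $\varphi\in C_c^\infty$. ∎

### 4.2 A gradient field whose trajectories split and merge

Let $\kappa$ be a non-Osgood modulus with $\kappa(r)\le C\sqrt r$, and put $\Omega(r)=\int_0^r\kappa$. For small $\eta_0>0$, solve

$$\eta'(t)=\frac{-t\,\kappa(\eta)}{\sqrt{1-t^2\kappa(\eta)^2}},\qquad \eta(0)=\eta_0.$$

While $\eta(t)>0$ we have $\int_{\eta(t)}^{\eta_0}dr/\kappa\ge t^2/2$. Hence $\eta$ reaches $0$ at a time $t_0$ that tends to $0$ with $\eta_0$. Extend $\eta$ to an even $C^1$ function vanishing for $|t|\ge t_0$, and set

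$$p(t)=\sqrt{1-t^2\kappa(\eta(t))^2}+\Omega(\eta(t)).$$

This function is uniformly close to $1$. It is Lipschitz, because $\kappa'(r)\le\kappa(r)/r$ gives $|(\kappa(\eta)^2)'|\le C\kappa(\eta)^3/\eta\le C$. Define

$$g_0(x)=\int_0^{x_1}p(t)\,dt-x_1\Omega(|x_2|),\qquad \Gamma_\pm=\{(t,\pm\eta(t),0,\dots,0):|t|\le t_0\}.$$

Then $\nabla g_0\in C^\kappa$ on bounded sets, and on $\Gamma_\pm$,

$$\nabla g_0=\Big(\sqrt{1-t^2\kappa(\eta)^2},\ \mp t\kappa(\eta),\ 0,\dots,0\Big).$$

This is the unit tangent to $\Gamma_\pm$. The two arcs share their endpoints and no other point, so we have proved the following.

**Lemma 4.2.** *Let $S=\Gamma_+\cup\Gamma_-$, and let $\theta_0$ be arc length on $\Gamma_+$ minus arc length on $\Gamma_-$. Then $|\nabla g_0|=1$ on $S$, and $\theta_0\nabla g_0$ is nonzero and divergence-free.*

## 5 Uniqueness of the regularized solution under Conditions O and R

*Proof of Theorem 3.1.* (a) By Lemma 2.1, the difference of two minimizers is a measure $\theta h$ in the null space of $A$, where $h=A^*\psi$. By O(1) it is divergence-free. By Lemma 4.1 so is $|\theta|h$, and O(1) then gives $A(|\theta|h)=0$. Therefore

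$$\int|h|^2\,d|\theta|=\langle A(|\theta|h),\psi\rangle=0,$$

and $\theta h=0$.

(b) Apply Lemma 4.2 to $\kappa(r)=\min\{\omega(r),\sqrt r\}$, which is a non-Osgood modulus. Enumerate the monomials as $q_1,q_2,\dots$. Choose $\varepsilon_j>0$ with $\sum\varepsilon_j\|q_j\|_{C^2(B)}<\infty$, where $B$ is a ball containing $S$. Define $A:\mathcal M(S)^N\to\ell^2$ by

$$A\mu=\Big(\int\nabla g_0\cdot d\mu,\ \ \varepsilon_1\int\nabla q_1\cdot d\mu,\ \ \varepsilon_2\int\nabla q_2\cdot d\mu,\ \dots\Big).$$

This operator has the required continuity, and O(1) holds because polynomials are dense in $C^1(\overline B)$. The range of $A^*$ consists of gradients of class $C^\omega$ and contains $\nabla g_0$. Now apply Lemma 2.1(b) with $h=\nabla g_0$ and $\theta=\theta_0$. ∎

*Proof of Theorem 3.2.* Let $\Pi(f)=A\mu$, where $\mu$ is any minimizer for $f$. Let $\mu'$ be a minimizer for $f'$. Lemma 2.1 gives

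$$\langle f-\Pi(f),\Pi(f)\rangle=\frac\lambda2\int\sigma\,d|\mu|\ge\langle f'-\Pi(f'),\Pi(f)\rangle.$$

Adding the symmetric inequality, we get

$$\|\Pi(f)-\Pi(f')\|^2\le\langle f-f',\Pi(f)-\Pi(f')\rangle.$$

So $\Pi$ is monotone and $1$-Lipschitz. A Lipschitz map between separable Hilbert spaces is Gateaux differentiable almost everywhere for each nondegenerate Gaussian measure [13]. Thus $\Pi$ almost surely has a bounded linear derivative $T$ at $f$, and $\langle Tu,u\rangle\ge0$ for all $u$.

Fix such an $f$, and let $\mu=\theta h$ be *any* minimizer. Let $\zeta$ be a bounded Borel function. For small $|t|$, Lemma 2.1 shows that $(1+t\zeta)\mu$ is a minimizer for the data $f+tA(\zeta\mu)$, since the residual is unchanged. Hence $T$ fixes $A(\zeta\mu)$.

For $x\in\operatorname{supp}\mu$, take $\zeta=\chi_{B(x,r)}/\theta(B(x,r))$ and let $r\to0$. It follows that $T$ fixes $A(h(x)\delta_x)$. As $h(x)\neq0$, these vectors are linearly independent by R(1). The symmetric part of $T$ is nonnegative, so its trace is independent of the basis and is at least the dimension of the fixed space of $T$. Thus

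$$\#\operatorname{supp}\mu\le\sum_k\langle T\psi_k,\psi_k\rangle. \tag{4}$$

Gaussian integration by parts in the single variable $\gamma_k$, followed by (2), gives

$$\mathbb E\langle T\psi_k,\psi_k\rangle=c_k^{-1/2}\,\mathbb E\big[\gamma_k\langle\Pi(f),\psi_k\rangle\big]\le\frac{(\mathbb E\|f\|^4)^{1/2}}{\lambda\sigma_0}\,c_k^{-1/2}\|A^*\psi_k\|_\infty.$$

The right side of (4) therefore has finite expectation. So, almost surely, all minimizers are finitely supported. The difference of any two of them is then zero by R(1).

For the last assertion, let $(\varphi_j)$ be dense in $C(S,\mathbb R^N)$. Let $E_j$ be the set of data having minimizers $\mu,\mu'$ with $\int\varphi_j\cdot d(\mu-\mu')\ge1$. By (2), weak-star compactness and lower semicontinuity, $E_j$ is closed. It is null for a Gaussian measure of full support, so it has empty interior. The union of the $E_j$ is the set where uniqueness fails. ∎

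## 6 Applications to elliptic equations

### 6.1 The forward operator and its adjoint

By continuity of $L$ and Caccioppoli's inequality, there is a bounded open set $O$ with $\overline O\cap S=\emptyset$ such that $\|Lu\|\le C\|u\|_{L^2(O)}$. Hence $Lu=\widetilde L(u|_O)$ for a bounded operator $\widetilde L:L^2(O)\to\mathcal H$. By density and interior estimates, (3) extends to $\psi\in L^2(O)$. It yields

$$A^*\psi=\nabla g_\psi|_S,\qquad g_\psi=G(\widetilde L^*\psi),\qquad \mathcal Lg_\psi=0\ \text{ off }\overline O. \tag{5}$$

**Lemma 6.1.** *We have $\Phi(\mu)=0$ almost everywhere if and only if $\operatorname{div}\mu=0$.*

*Proof.* In (3), $G\psi$ is $C^1$ near $S$. So $\operatorname{div}\mu=0$ implies $\Phi(\mu)=0$.

Conversely, let $\varphi\in C_c^\infty$ and let $F_\varepsilon$ be mollifications of $F=\Sigma\nabla\varphi$. They converge to $F$ in $L^2$, and in some Hölder norm near $S$. Put $u_\varepsilon=G(-\operatorname{div}F_\varepsilon)$, so that $\mathcal L(u_\varepsilon-\varphi)=-\operatorname{div}(F_\varepsilon-F)$. The energy estimate and the Schauder estimate [9, Theorem 8.32] give $u_\varepsilon\to\varphi$ in $C^1$ near $S$. If $\Phi(\mu)=0$, then (3) gives $\int\nabla u_\varepsilon\cdot d\mu=0$, and hence $\int\nabla\varphi\cdot d\mu=0$. ∎

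We shall also use the unique continuation theorem of [2]. If $\Sigma$ is locally Lipschitz on a connected open set, a solution that vanishes on a ball vanishes throughout that set.

*Proof of Corollary 3.4.* Let $\mu$ be finitely supported with $A\mu=0$. Then $\Phi(\mu)=0$ almost everywhere. This is immediate in case (b), and follows from unique continuation on $\mathbb R^N\setminus\operatorname{supp}\mu$ in case (a). By Lemma 6.1, $\mu$ is divergence-free, hence zero. This proves R(1).

For R(2), take a small neighborhood $U$ of $S$ with $\overline U\cap\overline O=\emptyset$, and put $R\psi=g_\psi|_U\in L^2(U)$. Schauder estimates give $\|A^*\psi\|_\infty\le C\|R\psi\|$.

Consider the restriction of $L^2$ solutions from a bounded open set to a relatively compact open subset. By Caccioppoli's inequality, it factors through the embedding $W_0^{1,2}(B)\subset L^2(B)$ for a ball $B$. Its singular values are therefore $O(k^{-1/N})$. For any $n$, we can factor $R$ through $n$ such restrictions, so its singular values are $O(k^{-n/N})$. An orthonormal eigenbasis of $R^*R$ thus satisfies R(2). ∎

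### 6.2 The threshold for the conductivity

*Proof of Theorem 3.3.* (a) Since $L$ is injective and $S$ has measure zero, Lemma 6.1 gives O(1). By (5) and Lemma A.1, the range of $A^*$ lies in $C^{\omega^*}$, which gives O(2).

(b) We use the construction of Section 4.2 with $\kappa=\omega^*$; note that $\omega^*(r)\le C\sqrt r$. Write $(x_2,x_3)=(r\cos\alpha,r\sin\alpha)$ and put

$$u=\Omega(r)\cos2\alpha,\qquad g=\int_0^{x_1}p(t)\,dt-x_1u.$$

Then $\nabla g=\nabla g_0$ on $S=\Gamma_+\cup\Gamma_-$. We construct a conductivity for which $g$ is a solution near the origin.

For small $r$, integration by parts gives $\Omega(r)=\frac12r\omega^*(r)+\frac12\int_0^r\omega$. Hence $\Delta u=q(r)\cos2\alpha$, where

$$q=\Omega''+\frac{\Omega'}r-\frac{4\Omega}{r^2}=-\frac{\omega(r)}r-\frac2{r^2}\int_0^r\omega.$$

Let $\mathbf e_r$ be the radial unit vector in the $(x_2,x_3)$-plane, and put

$$Y=\Big(\frac1r\int_0^rt\,q(t)\,dt\Big)\cos2\alpha\ \mathbf e_r.$$

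Then $\operatorname{div}Y=\Delta u$. So the continuous field $J=\mathbf e_1-x_1(\nabla u-Y)$ is divergence-free.

Put $\ell=\nabla g$ and $\Sigma_0=\operatorname{diag}(1/p(x_1),1,\dots,1)$, and set

$$W=\Sigma_0\ell-J=-\frac up\,\mathbf e_1-x_1Y,\qquad M=\frac{W\ell^t+\ell W^t}{|\ell|^2}-\frac{(W\cdot\ell)\,\ell\ell^t}{|\ell|^4}.$$

The matrix $M$ is symmetric and $M\ell=W$. Thus $\Sigma=\Sigma_0-M$ satisfies $\Sigma\nabla g=J$.

Near the origin we have

$$|\ell|\ge\tfrac12,\qquad |\nabla\ell|\le C/r,\qquad |W|\le C\omega(r),\qquad |\nabla W|\le C\omega(r)/r.$$

Therefore $|M|\le C\omega(r)$ and $|\nabla M|\le C\omega(r)/r$. These bounds imply $M\in C^\omega$. Indeed, for two points at distance $d$, use the first bound if one of them has $r\le2d$. Otherwise use the second bound along the segment joining them, together with the concavity of $\omega$.

The bound on $|M|$ is uniform for small $\eta_0$. We may therefore choose $\delta$, and then $\eta_0$, so that $\Sigma$ is close to the identity on $B(0,4\delta)$ and $S\subset B(0,\delta)$. With a smooth cutoff, interpolate between $\Sigma$ on $B(0,3\delta)$ and the identity outside $B(0,4\delta)$. Let $Q=\{\delta\le|x|\le2\delta\}$.

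The conductivity is locally Lipschitz off $\{r=0\}$. The closed set $S\cup\{r=0\}$ has codimension at least two, so its complement is connected and dense. By unique continuation, $L$ is injective.

Let $\chi\in C_c^\infty(B(0,2\delta))$ equal $1$ near $\overline{B(0,\delta)}$. Since $|\nabla\Sigma|\le Cr^{-1/2}$ is locally square integrable, $\psi=\mathcal L(\chi g)$ belongs to $L^2(Q)$. Also $G\psi=\chi g$, so $A^*\psi=\nabla g_0$ on $S$. By Lemmas 4.2 and 6.1, $A(\theta_0\nabla g_0)=0$. Lemma 2.1(b) concludes the proof. ∎

### 6.3 Solids and closed surfaces

Under Conditions N, we have $A^*\psi=\nabla g$, where $g$ is obtained by applying $\mathcal D$ to the Newton kernel and integrating against $\psi$ over $Q$. So $g$ is harmonic off $Q$, and $\nabla g$ tends to $0$ at infinity. Also $\Delta\Phi(\mu)=\operatorname{div}\mu$ in the sense of distributions.

*Proof of Theorem 3.5(a).* By Lemma 2.1, the difference of two minimizers is $\mu=\theta\nabla g$, with $A\mu=0$. The function $\rho=|\nabla g|^2$ satisfies $\rho\le1$ on $S$, and $\rho=1$ on $E=\operatorname{supp}\mu$.

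This function is real-analytic and subharmonic on the connected set $\mathbb R^N\setminus Q$, and it tends to $0$ at infinity. Hence $\{\rho=1\}$ has measure zero. Since $\partial K\subset S$, the maximum principle gives $\rho\le1$ on $K$ and $\rho<1$ in its interior. Thus $E\subset\partial K$. The potential $\Phi=\Phi(\mu)$ is harmonic off $E$ and vanishes off $K$.

*We claim that no component $D$ of the interior of $K$ satisfies $\partial D\subset E$.* Suppose that one does. Then $\rho=1$ on $\partial D$, so (i) fails and (ii) holds.

Let $x_0\in\partial D$, and let $P$ be the first nonzero homogeneous term in the Taylor expansion of $\rho-1$ at $x_0$. Being a limit of rescalings of $\rho-1$, it is subharmonic, and it is nonpositive on the tangent half-space of $D$. By the strong maximum principle and Hopf's lemma in that half-space, the outward normal derivative of $P$ at $0$ is positive. So $P$ is linear, and $\partial_n\rho(x_0)>0$.

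It follows that $\partial D$ is an analytic hypersurface, and that $\rho>1$ on $U\setminus\overline D$ for some neighborhood $U$ of $\overline D$. In particular $U\cap K=\overline D$.

Let $u$ be harmonic near $\overline D$. Take a cutoff $\chi$ equal to $1$ near $\overline D$ and supported in the part of $U$ where $u$ is harmonic. Since $\Delta(\chi u)$ is supported off $K$,

$$\int_{\partial D}\nabla g\cdot\nabla u\,d\theta=\int\nabla(\chi u)\cdot d\mu=-\int\Phi\,\Delta(\chi u)\,dx=0.$$

Proposition B.1 now shows that $\theta$ vanishes on $\partial D$, and hence on $U$. This contradicts $\partial D\subset E$ and proves the claim.

Near a point of $\partial K\setminus E$, the function $\Phi$ is harmonic and vanishes on a nonempty open set, so it vanishes near that point. By the claim, every component $D$ has such a point on its boundary, so $\Phi=0$ on $D$. Thus $\Phi=0$ off the null set $E$, and $\operatorname{div}(\theta\nabla g)=0$.

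Lemma 4.1 gives $\operatorname{div}(|\theta|\nabla g)=0$. Testing against $g$ yields $\int\rho\,d|\theta|=0$, so $\mu=0$. ∎

*Proof of Theorem 3.5(b).* We may assume $\varepsilon<1$. Let $A\mu=0$, and let $\chi$ be a cutoff equal to $1$ near $K$. Testing $\Delta\Phi(\mu)=\operatorname{div}\mu$ against $\chi x_1$ shows that $\int\mathbf e_1\cdot d\mu=0$. By the Hahn–Banach theorem, some $\nabla g=A^*\psi$ satisfies $|\nabla g-\mathbf e_1|<\varepsilon$ on $S$. Take $\sigma=|\nabla g|$, and let $X=\nabla g\cdot\nabla$.

By Lemma 2.1(b), it suffices to find $\theta\ne0$ and $\Phi_0$, smooth and compactly supported in a ball $B\subset S$, with $X\theta=\Delta\Phi_0$. Indeed $X\theta=\operatorname{div}(\theta\nabla g)$, so $\theta\nabla g$ then has potential $\Phi_0$, which vanishes near $Q$.

We use the classical count behind Ore's condition [12]. Let $\mathbb K$ be the field of quotients of real-analytic functions on $B$. The differential operators of order at most $n$ with coefficients in $\mathbb K$ form a right $\mathbb K$-vector space of dimension $\binom{n+N}N$. The map

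$$(P_1,P_2)\mapsto X\circ P_1-\Delta\circ P_2$$

is right linear and raises the order by at most two. For large $n$ we have $2\binom{n+N}N>\binom{n+2+N}N$, so its kernel contains a nonzero pair. Necessarily $P_1\ne0$.

On a smaller ball where the coefficients are analytic, choose a test function $\varphi$ with $P_1\varphi\neq0$. Then $\theta=P_1\varphi$ and $\Phi_0=P_2\varphi$ are as required. ∎

**Remark 1.** The connectedness assumption on the complement of $Q$ cannot be omitted from Theorem 3.5(a). Let $Q$ be a sphere centered at $0$ and surrounding $S$, and let $A\mu=\Phi(\mu)|_Q$. A suitable multiple $\psi$ of $x_1$ satisfies $A^*\psi=\mathbf e_1$. If $S$ has an interior point, take $\theta=\Delta\varphi$ with $\varphi\neq0$ a test function supported in the interior of $S$. Then $\theta\mathbf e_1$ has potential $\partial_1\varphi$, and uniqueness fails for $\sigma\equiv1$.

**Remark 2.** Under Conditions N with $\sigma\equiv1$, one case remains open. It is the case in which some $\partial D$ lies in an analytic level set and $D$ is non-convex or has a singular boundary point. For such $S$, Corollary 3.4 gives uniqueness for almost all data, but we do not know whether it holds for all data.

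## Appendix A. The modulus of continuity of the gradient

The following estimate is obtained by Campanato's method.

**Lemma A.1.** *Let $\omega$ be as in Theorem 3.3. If $\Sigma\in C^\omega$ and $\mathcal Lg=0$ near $S$, then $\nabla g\in C^{\omega^*}(S)$.*

*Proof.* By Schauder's estimate, $\nabla g$ is bounded and continuous near $S$. Fix a small $r_0$. For $x\in S$, put $r_j=2^{-j}r_0$ and $B_j=B(x,r_j)$. Let $v_j$ solve $\operatorname{div}(\Sigma(x)\nabla v_j)=0$ in $B_j$, with the same boundary values as $g$.

By the energy estimate, the quadratic mean of $\nabla(g-v_j)$ on $B_j$ is at most $C\omega(r_j)$. Interior estimates then give $|D^2(v_{j+1}-v_j)|\le C\omega(r_j)/r_j$ on $B_{j+2}$. Summing, we find on $B_{k+1}$

$$|D^2v_k|\le C+C\sum_{j<k}\frac{\omega(r_j)}{r_j}\le C\frac{\omega^*(r_k)}{r_k}.$$

Since $\omega\le C\omega^*$ near $0$, the mean oscillation of $\nabla g$ on $B_{k+1}$ is at most $C\omega^*(r_k)$. Telescoping the averages shows that, for $x,y\in S$ at small distance $r$,

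$$|\nabla g(x)-\nabla g(y)|\le C\int_0^r\frac{\omega^*(t)}t\,dt=C\Big(\omega^*(r)+\int_0^r\frac{\omega(t)}t\,dt\Big).$$

The last integral is at most $2\omega(r)$, because $\omega(t)/\sqrt t$ is nondecreasing. ∎

## Appendix B. A degenerate oblique derivative problem

**Proposition B.1.** *Let $D$ be a bounded convex domain with $C^\infty$ boundary $\Gamma$ and outer normal $n$. Let $g$ be harmonic near $\overline D$, with $\partial_n|\nabla g|^2>0$ on $\Gamma$. Suppose $\theta\in\mathcal M(\Gamma)$ satisfies $\int\nabla g\cdot\nabla u\,d\theta=0$ for every $u$ harmonic near $\overline D$. Then $\theta=0$.*

*Proof.* We write $\|\cdot\|_s$ for the norm of $W^{s,2}(\Gamma)$ and $\langle\cdot,\cdot\rangle$ for the $L^2(\Gamma)$ product. Let $\Lambda$ be the Dirichlet-to-Neumann map of $D$. It is a nonnegative self-adjoint pseudodifferential operator of order one, and $\|v\|_{1/2}^2\le C(\langle\Lambda v,v\rangle+\|v\|_0^2)$; see [17, Chapter 7].

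Decompose $\nabla g=an+\tau$ on $\Gamma$, with $\tau$ tangential. The harmonic extension of any $\varphi\in C^\infty(\Gamma)$ is a $C^1(\overline D)$-limit of its dilates, which are harmonic near $\overline D$. Hence $\int(a\Lambda\varphi+\tau\cdot\nabla_\Gamma\varphi)\,d\theta=0$. In other words, $P\theta=0$ in the sense of distributions, where

$$Pv=\Lambda(av)-\operatorname{div}_\Gamma(v\tau).$$

*Step 1: an a priori estimate.* For $v\in W^{1,2}(\Gamma)$, integration by parts gives

$$\langle Pv,av\rangle=\langle\Lambda(av),av\rangle+\frac12\int_\Gamma b\,v^2,\qquad b=\tau\cdot\nabla_\Gamma a-a\operatorname{div}_\Gamma\tau.$$

Let $\mathrm{II}\ge0$ be the second fundamental form of $\Gamma$. We have

$$\tau\cdot\nabla_\Gamma a=D^2g(\tau,n)+\mathrm{II}(\tau,\tau),\qquad 0=\Delta g=\operatorname{div}_\Gamma\tau+a\operatorname{tr}\mathrm{II}+D^2g(n,n).$$

Therefore

$$b=\tfrac12\partial_n|\nabla g|^2+\mathrm{II}(\tau,\tau)+a^2\operatorname{tr}\mathrm{II}>0.$$

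It follows that

$$\|v\|_0^2+\|av\|_{1/2}^2\le C\|Pv\|_0\|av\|_0,\qquad v\in W^{1,2}(\Gamma). \tag{6}$$

*Step 2: regularity of $\theta$.* We show that $\theta\in W^{s-1,2}$ implies $\theta\in W^{s,2}$, for every real $s$. Put

$$w=(1-\Delta_\Gamma)^{s/2}\theta\in W^{-1,2},\qquad P_s=(1-\Delta_\Gamma)^{s/2}P(1-\Delta_\Gamma)^{-s/2}.$$

Then $P_sw=0$, and $P_s-P$ has order zero. For $0<\varepsilon\le1$, let $R_\varepsilon=(1-\varepsilon\Delta_\Gamma)^{-1}$ and $v=R_\varepsilon w\in W^{1,2}$. We have

$$0=R_\varepsilon P_s(1-\varepsilon\Delta_\Gamma)v=P_sv+\varepsilon R_\varepsilon[\Delta_\Gamma,P_s]v.$$

The commutator has order two, and $\varepsilon R_\varepsilon:W^{-2,2}\to L^2$ is bounded uniformly in $\varepsilon$. Thus $\|Pv\|_0\le C\|v\|_0$, with $C$ independent of $\varepsilon$. By (6) and interpolation,

$$\|v\|_0+\|av\|_{1/2}\le C\|av\|_0\le\tfrac12\|av\|_{1/2}+C'\|v\|_{-1}.$$

Hence $\|v\|_0\le C'\|w\|_{-1}$. Letting $\varepsilon\to0$ gives $w\in L^2$, that is, $\theta\in W^{s,2}$.

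The measure $\theta$ lies in some Sobolev space of negative order. Finitely many applications of Step 2 give $\theta\in W^{1,2}(\Gamma)$, and then (6) gives $\theta=0$. ∎
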